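# Sharp spectral asymptotics for even-dimensional Schrödinger operators with a strong degenerating magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the magnetic Weyl formula near non-resonant points at which the field has a two-dimensional kernel, in every even dimension $d\ge4$ and for all $1\le\mu\lesssim h^{-1}$. For $d\ge 6$ and an arbitrary potential the remainder is $O(\mu^{-1/2}h^{1-d}+\mu^{d/2}h^{-d/2})$, as conjectured by Ivrii. For $d\ge4$, a single non-degenerate direction of the potential reduces the second term to $\mu^{d/2-1}h^{-d/2}$. Examples show that neither second term can be lowered. In dimension four all generic singularities of the field are covered, and the potential may change sign.

## 0. Introduction

### 0.0. Preface

Consider the operator
$$A=\tfrac12\Big(\sum_{j,k}P_jg^{jk}(x)P_k-V\Big),\qquad P_j=hD_j-\mu V_j,\tag{0.1}$$
in dimension $d=2r\ge4$, with smooth real coefficients, positive definite $(g^{jk})$, and $1\le\mu\le C_0h^{-1}$. We fix any self-adjoint realization, and let $e(x,y,0)$ be the kernel of its negative spectral projector.

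Ivrii [I1] studied $d=4$ near the hypersurface $\Sigma$ on which the field degenerates. He assumed that $V\ge\epsilon_0>0$ and that the field has the elliptic normal form of Roussarie [R]. He obtained the remainder $O(\mu^{-1/2}h^{-3}+\mu^2h^{-2})$. When $V/f_2$ is a Morse function on $\Sigma$, he obtained $O(\mu^{-1/2}h^{-3})$ after subtracting a correction term of size $O(\mu^{5/4}h^{-3/2})$. The case of a Hessian of rank one was left open [I1, Remarks 3.8, 4.21].

In [I2, Conjecture 1] he conjectured the remainder $O(\mu^{-1/2}h^{1-d}+\mu^{d/2}h^{-d/2})$ for generic degenerating fields and general $V$ in every even dimension. Dimensions two and four are treated in [I3, I1, I2]; see also [I5]. The sharp results known to us for $d\ge6$ assume constant rank [I4].

### 0.1. Assumptions, notations and results

Let $F_{jk}=\partial_jV_k-\partial_kV_j$, and let $\pm if_j$ be the eigenvalues of $(g^{jl})(F_{lk})$. We work near a point $x_0$ satisfying three conditions.

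**(A1)** $f_1(x_0)=0$, $f_j(x_0)>0$ for $j\ge2$, and $\sum_{j\ge2}n_jf_j(x_0)\ne0$ for all integer vectors with $0<|n|\le N_0(d)$, where $N_0(d)$ is a sufficiently large constant.

All $f_j$ are then smooth, provided $f_1$ is allowed to change sign. Let $\Sigma=\{f_1=0\}$. Let $\mathbb K_1$ be the invariant plane belonging to $f_1$, and let $\phi$ be the norm of $df_1|_{\mathbb K_1}$.

**(A2)** The functions $t_j=f_j/f_r$, $1\le j<r$, have independent differentials.

**(A3)** $\operatorname{mes}_\Sigma\{\phi\le\tau\}\le C\tau^2$ for all $\tau>0$.

For $d=4$, (A1) and (A2) only say that the Pfaffian of $F$ vanishes transversally. Condition (A3) holds whenever $df_1|_{\mathbb K_1}$ is non-zero or vanishes transversally on $\Sigma$. It therefore covers the elliptic, hyperbolic and parabolic points of Martinet's classification [Ma, GT].

Put $u=V/f_r$, and let $Y$ be the level set of $(t_1,\dots,t_{r-1})$ through $x_0$. For $d=4$ we have $Y=\Sigma$, and the following is condition $(0.9)_q$ of [I1].

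**(H$_q$)** Either $x_0$ is not a critical point of $u|_Y$, or the Hessian of $u|_Y$ at $x_0$ has rank at least $q$.

Let $\theta$ be the indicator function of $(0,\infty)$, let $g=\det(g^{jk})^{-1}$, and put
$$\mathcal E^{\rm MW}=(2\pi)^{-r}\mu^rh^{-r}\sum_{n\in\mathbb Z_+^r}\theta\Big(V-\mu h\sum_j(2n_j+1)|f_j|\Big)\,|f_1|f_2\cdots f_r\sqrt g,$$
$$\mathcal R=\int\big(e(x,x,0)-\mathcal E^{\rm MW}(x)\big)\psi(x)\,dx .$$
Here $\psi$ is smooth and supported in a small fixed neighbourhood of $x_0$. Theorems 0.1–0.3 assume (A1)–(A3) and impose no sign condition on $V$.

**Theorem 0.1.** *If $d\ge6$, then for every smooth $V$*
$$|\mathcal R|\le C\mu^{-1/2}h^{1-d}+C\mu^{d/2}h^{-d/2}.\tag{0.2}$$

**Theorem 0.2.** *If $d\ge4$ and* (H$_1$) *holds, then*
$$|\mathcal R|\le C\mu^{-1/2}h^{1-d}+C\mu^{d/2-1}h^{-d/2}.\tag{0.3}$$

**Theorem 0.3.** *If $d\ge4$ and* (H$_3$) *holds, then*
$$|\mathcal R|\le C\mu^{-1/2}h^{1-d}+C\mu^{d/2-3/4}h^{1/2-d/2}.\tag{0.4}$$

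The constants depend only on $C_0$, on finitely many derivatives of the coefficients and of $\psi$, and on the constants implicit in the hypotheses.

**Theorem 0.4.** *In every even dimension $d\ge4$ there are uniformly bounded families of operators satisfying* (A1)–(A3) *with $|\mathcal R|\ge c\mu^{d/2}h^{-d/2}$ for all $\mu$. There are also families satisfying in addition* (H$_1$) *and $V\ge\frac12$ near $x_0$, with $|\mathcal R|\ge c\mu^{d/2-1}h^{-d/2}$ for $\mu h=1$.*

**Remark 0.5.** (i) For $d=4$, estimate (0.3) reads $O(\mu^{-1/2}h^{-3}+\mu h^{-2})$. Thus for $\mu\le h^{-2/3}$ the remainder $O(\mu^{-1/2}h^{-3})$ needs only rank one in place of the Morse condition. By Theorem 0.4 this fails for $\mu=h^{-1}$, even after subtracting a term of size $\mu^{5/4}h^{-3/2}$.

(ii) The second term in (0.4) is dominated by the first for $\mu\le h^{-(2d-2)/(2d-1)}$. For $d=4$ it has the size of Ivrii's correction term. We estimate this term but do not compute it.

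(iii) We do not prove the whole conjecture. For $d\ge6$, points violating (A1)–(A3) are not treated. For $d=4$ without (H$_1$), our proof gives $O(h^{-3}+\mu^2h^{-2})$ in general, and (0.2) only for $\mu\le h^{-\delta}$ or $\mu\ge h^{-1/2}$. We prove no lower bound for the term $\mu^{-1/2}h^{1-d}$.

### 0.2. Plan of the paper

Section 1 contains general trace estimates. Sections 2–4 treat $\mu\ge h^{-\delta}$ for any fixed $\delta>0$. They give, in turn, the canonical forms, the estimates in each zone, and the summation. Section 5 treats $\mu\le h^{-\delta}$, and Appendix A proves Theorem 0.4.

The separation of the fast oscillators, the division into zones and the role of the exceptional momentum $k^*$ come from [I1, I3]. For magnetic Birkhoff forms see also [Mo]. Lemma 1.3 is a multiscale estimate of the type found in [I5, Zi]. Lemma 1.2 uses a complex deformation in the spirit of [Mu, DS], and Section 3.3 uses averaging as in [W]. We use no estimate from [I1] as a black box.

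## 1. Preliminary estimates

### 1.1. Charts

We use Weyl quantization in which each canonical pair has its own Planck constant $\hbar_j$. Put $\hbar=\max\hbar_j$, $D=\prod(2\pi\hbar_j)^{-1}$ and $\{\cdot,\cdot\}=\sum(\hbar_j/\hbar)\{\cdot,\cdot\}_j$. Let $\mathcal S$ be the class of symbols bounded with all derivatives, uniformly in the parameters. Error terms in symbols are understood in $\mathcal S$.

We use the following standard facts [DS, Zw], which hold uniformly in the ratios $\hbar_j/\hbar$:

- $L^2$-boundedness, Gårding's inequality and the functional calculus;
- the bound $\|\operatorname{Op}b\|_1\le CD$ for $b\in\mathcal S$ of bounded support;
- Egorov's theorem: a quantized Hamiltonian flow transforms Weyl symbols by the classical flow, modulo $O(\hbar^2)$.

*Negligible* means $O(\hbar^L)$ with $L$ fixed and sufficiently large. Negligible traces carry an extra factor $D$.

A *chart* for a self-adjoint operator $\mathcal A$ consists of a real $a\in\mathcal S$, a contraction $U$ and a region of phase space. With $H=\operatorname{Op}a$, we require $(\mathcal AU-UH)B$ and $(U^*U-1)B$ to be negligible whenever $B=\operatorname{Op}b$ and $b$ is supported in the region. Put
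$$\mathcal N(b)=\operatorname{Tr}\big(BU^*\theta(-\mathcal A)U\big),\qquad \mathcal V(b)=D\int b\,\theta(-a).$$
New charts arise from quantized flows and from *dilations*. In a dilation we restrict to a box, rescale it to unit size, divide $\mathcal A$ and $a$ by a positive constant, and modify $a$ away from the box. Dilations change neither $\mathcal N$ nor $\mathcal V$.

In the next two lemmas the coordinates are $(w,z)$. Either $w\in\mathbb R^2$ has Planck constant $\hbar$ and those of $z$ are at most $\eta\in[\hbar^C,\hbar]$, or $w$ is absent and $\eta=\hbar$. The region contains a neighbourhood of the compact set $\{|z|\le1,\ a\le C_1\}$, and $\operatorname{supp}b\subset\{|z|\le\frac12,\ a\le C_1/2\}$.

**Lemma 1.1.** *There are functions $\theta_\eta$ and $\omega\ge0$, with Fourier transforms supported in $|t|\le c/\eta$ and with $|\theta_\eta(\tau)-\theta(-\tau)|+\omega(\tau)\le C_N\langle\tau/\eta\rangle^{-N}$, such that up to a negligible error*
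$$|\mathcal N(b)-\operatorname{Tr}B\theta_\eta(H)|\le C\operatorname{Tr}B_1\omega(H)B_1.$$
*Here $b_1$ is a real cutoff equal to one near $\operatorname{supp}b$. In particular, $\mathcal N(b)-\mathcal V(b)$ is negligible if $|a|\ge c$ near $\operatorname{supp}b$.*

*Proof.* Let $\Phi=\operatorname{Op}\varphi(z)$, where $0\le\varphi\le1$, $\varphi=0$ for $|z|\le2/3$ and $\varphi=1$ for $|z|\ge3/4$. Since $\|\operatorname{ad}_\Phi^jH\|\le C_j\eta^j$, Taylor's formula gives $\|e^{s\Phi}He^{-s\Phi}-H\|\le Cs\eta$ for $s=2L\log(1/\eta)$ and small $\eta$. Hence
$$\|e^{s\Phi}e^{-itH}e^{-s\Phi}\|\le e^{s/2}\qquad\text{for }|t|\le c/\eta.$$
For these times $e^{-itH}B$ is therefore negligible in $|z|\ge4/5$. By the functional calculus it is also negligible where $a$ lies outside a neighbourhood of $a(\operatorname{supp}b)$.

Let $B_2$ be a cutoff to the region, equal to one near the remaining set. Duhamel's formula shows that $e^{-it\mathcal A}UB_2B-UB_2e^{-itH}B$ is $|t|$ times a negligible operator. So $U^*f(\mathcal A)U$ may be replaced by $f(H)$ in our traces when $f$ is band-limited.

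Take for $\theta_\eta$ a band-limited mollification of $\theta(-\tau)$, and for $\omega$ a band-limited majorant of their difference $f$. Since $B-B_1BB_1$ is negligible,
$$|\operatorname{Tr}BU^*f(\mathcal A)U|\le\|B\|\operatorname{Tr}B_1U^*\omega(\mathcal A)UB_1$$
up to a negligible error. The last assertion follows from the functional calculus. ∎

**Lemma 1.2.** *Suppose that, for a unit vector $e$ in $z$-space and some $G\in C_0^\infty(\mathbb R^2_w)$, the derivation $X=\partial_e+\{G,\cdot\}$ satisfies $Xa\ge c$ on $\{a=0,\ |z|\le1\}$. Then*
$$|\mathcal N(b)-\mathcal V(b)|\le CD(\eta+\hbar^2).$$

*Proof.* By Lemma 1.1 we may assume that $b$ is supported close to $\{a=0\}$. We claim that
$$\operatorname{Tr}Be^{-itH}=D\int be^{-ita}+O\big(D\hbar^2|t|\langle t\rangle^{-3}\big),\qquad |t|\le c/\eta.\tag{1.1}$$

For $|t|\le\hbar^{-1/10}$, the transport equations give $e^{-itH}$ the Weyl symbol $e^{-ita}(1+\sum_{k\ge2}\hbar^kp_k(t))$. The $p_k$ are polynomials in $t$ which vanish at $t=0$. Integration by parts gives (1.1), because $|\nabla a|\ge c$.

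Now let $t\ge\hbar^{-1/10}$; negative times are symmetric. Choose $\Gamma=(\operatorname{Op}\chi)^2$ such that $\chi$ vanishes near the set to which $e^{-itH}B$ is confined, and $\chi=1$ wherever $Xa\le c/2$. We may replace $H$ by $Q=H-i\Gamma$ in the trace.

There is a self-adjoint $K$, a linear operator in $z$ plus $\pm\hbar^{-1}\operatorname{Op}G$, for which $\partial=i[K,\cdot]$ acts on $\mathcal S$ as $X+O(\hbar^2)$. Put
$$Q_s=\sum_{j\le N}\frac{(-is)^j}{j!}\,\partial^jQ,$$
and define $B_s$ in the same way. For $0\le s\le s_0$, Gårding's inequality gives
$$-\operatorname{Im}Q_s=\Gamma+s\,\partial H+O(s^2)\ge cs .$$
We have $dQ_s/ds=-i\partial Q_s+O(s^N)$, likewise for $B_s$, and $\operatorname{Tr}\partial(B_se^{-itQ_s})=0$. Therefore
$$\Big|\frac d{ds}\operatorname{Tr}B_se^{-itQ_s}\Big|\le CDs^N(1+t)e^{-cst}.$$
Integrating from $0$ to $s_0$ gives $|\operatorname{Tr}Be^{-itQ}|\le CDt^{-N}$. This proves (1.1).

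Insert (1.1), for $B$ and for $B_1^2$, into Lemma 1.1. Since $|\nabla a|\ge c$ near $a=0$, the resulting integrals are $\mathcal V(b)+O(D\eta)$ and $O(D\eta)$. ∎

**Lemma 1.3.** *Let $w$ be absent. Put $\rho=(|a|+|\nabla a|^2+\eta)^{1/2}$ and assume $|\partial^\alpha b|\le C_\alpha\rho^{-|\alpha|}$. Then*
$$|\mathcal N(b)-\mathcal V(b)|\le C_ND\int_\Omega\langle a/\eta\rangle^{-N},$$
*where $\Omega$ is the $c\rho$-neighbourhood of $\operatorname{supp}b$, assumed to lie in the region.*

*Proof.* Use a partition of unity on balls of radius $c'\rho$. After dilation and division by $\rho^2$, the Planck constant is $\asymp\eta/\rho^2$. Relative to $D$ times the volume of the ball, the error is:

- $O(1)$ if $\rho^2\le C\eta$, by the trace norm bound;
- $O((\eta/\rho^2)^N)$ if $|a|\asymp\rho^2$ on the ball, by Lemma 1.1;
- $O(\eta/\rho^2)$ otherwise, by Lemma 1.2.

In the last case $a$ vanishes in a fixed multiple of the ball, and $|\nabla a|\asymp\rho$ there. In all three cases the error is bounded by the stated integral over the enlarged ball. ∎

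### 1.2. Integrals with rough phases

For $b,S,\beta\in\mathcal S$, with $S,\beta$ real and $b$ of bounded support, put
$$\mathcal I(\varepsilon)=\int_{\operatorname{supp}b}\frac{\varepsilon}{\varepsilon+|\nabla S|^2}.$$

**Lemma 1.4.** *Let $f$ be a bounded measurable function.*

(i) *If $f$ has a primitive of size $O(\varepsilon)$, then $|\int bf(S)|\le C\mathcal I(\varepsilon)$.*

(ii) *We have $|\int b\,(f(S+\varepsilon\beta)-f(S))|\le C\mathcal I(\varepsilon)$. If $|\nabla S|\ge c$, $\varepsilon$ is small and $f$ has a primitive of size $O(\kappa)$, the bound is $C\varepsilon\kappa$.*

(iii) *If $\eta\le C\kappa$, then $\big|\sum_{m\in\mathbb Z}\int b\,\langle(S-(2m+1)\kappa)/\eta\rangle^{-2}\big|\le C(\eta/\kappa+\mathcal I(\eta))$.*

*Proof.* Cut off smoothly the set $|\nabla S|^2\le C\varepsilon$, whose measure is $O(\mathcal I(\varepsilon))$. On the rest, integrate by parts along $\nabla S/|\nabla S|^2$. This costs a factor $O(|\nabla S|^{-2})$ and proves (i).

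For (ii), write the difference as $\int_0^\varepsilon\beta f'(S+\tau\beta)\,d\tau$ and integrate by parts once, respectively twice.

For (iii), apply (i) to the periodic sum minus its mean. ∎

## 2. Strong magnetic field. Canonical forms

In Sections 2–4 we assume $\mu\ge h^{-\delta}$ and put
$$\epsilon=\mu^{-1},\qquad \mathfrak h=h/\mu,\qquad\lambda=(\mu h)^{-1}.$$
Outside the proof of Lemma 1.3, all charts have Planck constants at most $h^c$, and their number is $O(h^{-C})$. Hence negligible errors can be summed.

### 2.1. Magnetic symbols

We call $a$ a *magnetic symbol with parameters $(\epsilon,\mathfrak h)$ and potential $W$* if:

- $a=a_0-\epsilon^2a_1$ with $a_0,a_1\in\mathcal S$;
- $a_0$ vanishes to second order on a submanifold $M$, with positive transversal Hessian;
- $a_1|_M=W+O(\epsilon^2)$;
- the largest Planck constant $\mathfrak h$ is $O(\epsilon^2)$.

Amplitudes will satisfy $b|_M=\psi+O(\epsilon^2)$. Quantized flows preserve this class, since $\mathfrak h^2=O(\epsilon^4)$. The operator $2\mu^{-2}A$ is of this type, with $M=\{\xi_j=V_j(x)\}$ and $W=V$. The symplectic form restricts to $\pm F$ on $M$.

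At distance at least $C\epsilon$ from $M$, the symbol $a$ is comparable to the square of the distance. Apply Lemma 1.3 there, and Lemma 1.1 on unit boxes or dyadic shells far from $M$. We obtain:

**(2.1)** *If $Z\ge C\epsilon$ and $\mathfrak h\le h^cZ^2$, the part of $b$ at distance at least $Z$ from $M$ contributes negligibly.*

We insert and remove such cutoffs freely. If $\operatorname{codim}M=2$, integration in the transversal variables in Lemma 1.3 gives the rough bound
$$|\mathcal N(b)-\mathcal V(b)|\le CD\mathfrak h.\tag{2.2}$$

Give degree one to $\epsilon$ and to the defining functions of $M$, and degree two to $\mathfrak h$.

**Lemma 2.1.** *Let $\epsilon\le h^c$. Suppose that in canonical coordinates $(w,v)$, with $w\in\mathbb C^k$ of Planck constant $\mathfrak h$, we have $M=\{w=0,\ \zeta(v)=0\}$, where $\zeta$ is absent or has two components. Suppose that*
$$a_0=\sum\omega_j|w_j|^2+g(\zeta,\zeta)+O(|w|^3+|\zeta|^3).$$
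*Let $f_1$ be the frequency of $g$, or zero if $\zeta$ is absent. Assume $|\sum n_j\omega_j+n'f_1|\ge c$ whenever $n\ne0$ and $|n|+|n'|\le N$, with $N$ large.*

*Then there are symbols $\alpha(I,v)$ and $\bar b(I,v)$, polynomial in $I_j=|w_j|^2$, with the following properties.*

(i) *A canonical transformation takes $a$ to $\alpha$, and takes $b$ to a symbol with torus average $\bar b$, modulo $O(\mathfrak h^2)$ and terms of degree $N$.*

(ii) *$\alpha=\sum\omega_jI_j+g(\zeta,\zeta)-\epsilon^2W$ modulo degree three, and $\bar b|_M=\psi+O(\epsilon^2)$.*

(iii) *Up to a negligible error, $\mathcal N(b)=\sum_n\mathcal N_n(\bar b(I_n,\cdot))$. Here $I_n=(2n+1)\mathfrak h$ and $|I_n|\le\epsilon^{7/4}$. The term $\mathcal N_n$ is taken in a chart with symbol $\alpha(I_n,\cdot)$, valid for $|\zeta|\le h^{c'}$.*

*Proof.* Expand all symbols in Taylor series with coefficients on $M$. Only even powers of $\epsilon$ occur. Modulo terms of higher degree, the Moyal bracket with $a$ acts on polynomials in $(w,\bar w,\zeta)$ as the generator of rotations with frequencies $2\omega_j$ and $2f_1$. By hypothesis it is invertible on polynomials of degree at most $N$ with zero torus average. The non-invariant terms of degrees $3,\dots,N$ are therefore removed in turn by conjugating with $\exp(i\operatorname{Op}\chi/\mathfrak h)$, where $\chi$ is real and of the same degree.

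Solving the same equation for the amplitude writes the transformed $B$ as an invariant operator, plus a commutator with $H$, plus a remainder of degree $N$. The commutator does not contribute to $\mathcal N$, because $\theta(-\mathcal A)$ commutes with $\mathcal A$. Remainders and cutoff errors are negligible by (2.1), used with $Z=\epsilon^{7/8}$.

Finally, a polynomial in $I$ quantizes to a polynomial in the harmonic oscillators, whose coefficients differ from the original ones by $O(\mathfrak h^2)$. We include this change in $\alpha$ and $\bar b$, and restrict to Hermite functions. ∎

### 2.2. Separation of the fast oscillators

Diagonalize the field to write $a_0=|Z_1|^2+\sum_{j\ge2}f_j|Z_j|^2$. Here the $Z_j$ are complex linear forms in $\xi-(V_k(x))_k$. On $M$, the forms $Z_2,\dots,Z_r$ obey the canonical commutation relations and commute with $Z_1,\bar Z_1$.

The symplectic neighbourhood theorem for $\{Z_2=\dots=Z_r=0\}$ gives coordinates in which $Z_j=w_j$ and $Z_1=\zeta$, modulo second order at $M$. Any such local transformation is the time-one map of a time-dependent Hamiltonian, so it can be quantized.

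By (A1), Lemma 2.1 applies near $x_0$. For each $s=(s_2,\dots,s_r)$, $s_j=(2n_j+1)\mu h$, we obtain a magnetic symbol with $\operatorname{codim}M=2$ and potential
$$W=W_n=V-\sum_{j\ge2}s_jf_j .$$
If $|s|\ge C$, replace $\epsilon$ by $\epsilon|s|^{1/2}$. The potential is then at most $-c$, all the cells constructed below are elliptic, and the contribution is negligible. So only $O(\lambda^{r-1})$ indices $n$ matter.

### 2.3. Boxes

Fix $\bar x\in M$. Rotate $\zeta$ by a constant so that $|\{\zeta_1,f_1\}|$ is maximal at $\bar x$. By Darboux's theorem we can take $\xi_1=\zeta_1$, and then $\xi_2=\zeta_2|_{x_1=\xi_1=0}$. We obtain canonical coordinates $(x_1,\xi_1,x_2,\xi_2,y)$, $y\in\mathbb R^{2r-2}$, centred at $\bar x$, with
$$M=\{\xi_1=0,\ \xi_2=\mathbf A(x_1,x_2,y)\},\qquad\mathbf A|_{x_1=0}=0.$$
Here $\partial_1\mathbf A$ is a non-vanishing multiple of $f_1$. At $\bar x$, the $(x_1,x_2)$-plane makes an angle $O(|f_1|)$ with $\mathbb K_1$.

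Put
$$R=\phi+|f_1|^{1/2}+\mu^{-1/4}.$$
Consider the boxes $|x_1|,|x_2|\le cR$, $|y|\le cR^2$, with $R=R(\bar x)$. Across a box, $\phi$ and $\mathbb K_1$ vary by $O(cR)$ and $f_1$ varies by $O(cR^2)$. So the boxes define a slowly varying metric on $M$, and there is an adapted partition of unity of bounded overlap. By (2.1) we may assume $|\zeta|\le\epsilon^{7/8}\ll R^3$.

By (A3), on each hypersurface $t_1=\text{const}$ and in $\mathbb R^d$ respectively,
$$\operatorname{mes}\{R\le\tau\}\le C\tau^2,\qquad\operatorname{mes}\{R\le\tau\}\le C\tau^4.\tag{2.3}$$

Dilate $x_1,x_2$ by $R$, $\xi_1,\xi_2$ by $R^3$ and $y$ by $R^2$, and divide $a$ by $R^6$. The functions $f_1/R^2$ and $\mathbf A/R^3$ lie in $\mathcal S$ on the dilated box. With $\varrho=R+|W(\bar x)|$, we get a magnetic symbol with
$$\mathfrak h_*=\mathfrak hR^{-4},\qquad\epsilon_*^2=\epsilon^2\varrho R^{-6},\qquad W_*=W/\varrho,\qquad f_{1*}=f_1/R^2.\tag{2.4}$$
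Note that $c\mu^{-1}\le\epsilon_*\le C\mu^{-1/4}$ and $\mathfrak h_*/\epsilon_*^2\le C\mu h$.

Boxes with $R\le C\mu^{-1/4}$ form the *core*. In every other box, $|f_{1*}|+|\partial_1f_{1*}|\asymp1$. After a bounded subdivision we can then arrange
$$M=\{\xi_1=0,\ \xi_2=x_1^2/2\},\qquad|f_{1*}|\asymp|x_1|.\tag{2.5}$$
Indeed, if $f_{1*}$ stays away from zero, shift $\xi_2$ by a constant and take $\sqrt{2\mathbf A}$ as the new $x_1$. Otherwise, straighten $\{f_{1*}=0\}$ to $\{x_1=0\}$ and restore $\mathbf A|_{x_1=0}=0$. Then $\mathbf A=\pm x_1^2e/2$ with $e>0$, and we take $x_1\sqrt e$ as the new $x_1$. The changes of $x_1$ are generated by Hamiltonians linear in $\xi_1$, and the sign is removed by $(x_2,\xi_2)\mapsto-(x_2,\xi_2)$. These steps are uniform and do not depend on $n$.

## 3. Estimates

Let
$$\sigma(t)=\#\{m\ge0:2m+1<t\}-t_+/2.$$
This function and its primitive are bounded. For a magnetic symbol with $\operatorname{codim}M=2$, define
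$$\mathcal O=(2\pi\mathfrak h)^{-r}\int_M\psi\,\sigma\Big(\frac{\epsilon^2W}{\mathfrak h|f_1|}\Big)\frac{|F^r|}{r!}.$$
This expression is invariant under dilations. We shall estimate $\mathcal N-\mathcal V-\mathcal O$.

### 3.1. Cells

Work in a box of the form (2.5), and drop the asterisks until Section 3.4. Put
$$\nu=\frac1{9r},\qquad\ell_0=\epsilon^{2/3-\nu},\qquad \ell=|W|+|x_1|+\ell_0,\qquad\varsigma=\mathfrak h/\epsilon^2.$$
Partition $M$ into cubes of side $c\ell$. They are of three kinds:

- *bottom cells*, where $\ell\le C\ell_0$;
- *slow cells*, where $|x_1|\asymp\ell$; here we put $\gamma=\ell$;
- *fast cubes*, where $|W|\asymp\ell$ and $|x_1|/\ell$ is small.

Let $\gamma_0=\epsilon^{1/2}\ell^{1/4}$. Cut each fast cube into an *inner cell* $|x_1|\le C\gamma_0$, where we put $\gamma=\gamma_0$, and dyadic *fast cells* $|x_1|\asymp\gamma\ge C\gamma_0$. In bottom cells put $\gamma=\ell$.

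In each cell, dilate $x_1$ by $\gamma$, $\xi_1,\xi_2$ by $\gamma^2$, and $x_2,y$ by $\ell$. Divide $a$ by $\gamma^4$, $W$ by $\ell$ and $f_1$ by $\gamma$. Write $w=(x_1,\xi_1)$ and $z=(x_2,\xi_2,y)$. Define
$$\varepsilon=\frac{\epsilon^2\ell}{\gamma^4},\qquad\hbar=\frac{\varsigma\gamma}{\ell},\qquad\eta=\frac{\mathfrak h}{\gamma^2\ell},\qquad\kappa=\frac\eta\hbar=\frac{\epsilon^2}{\gamma^3}.$$
The new symbol is magnetic with parameters $(\varepsilon^{1/2},\varepsilon\hbar)$. The Planck constant of $w$ is $\varepsilon\hbar$, and those of $z$ are $O(\eta)$. The density of states in $z$ is $D_z\asymp\mathfrak h^{-r}\gamma^2\ell^{2r-1}$. We record that
$$\varepsilon\hbar=\varsigma\kappa,\qquad D_z\kappa\asymp\mathfrak h^{-r}\epsilon^2\gamma^{-1}\ell^{2r-1}.\tag{3.1}$$

In a bottom cell, (2.2) and the boundedness of $\sigma$ give the error $O(\mathfrak h^{-r}\ell_0^{2r+1})$.

### 3.2. Estimates in the outer zone

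Consider a slow or fast cell. The flow of $\pm\xi_1\sqrt{2\xi_2}$ takes $M$ to $\{w=0\}$. The flow of a quadratic form in $w$, with coefficients depending on $z$, then makes the transversal Hessian scalar. Thus
$$a=|f_1||w|^2-\varepsilon W+O(|w|^3+\varepsilon|w|+\varepsilon^2).\tag{3.2}$$
Put $S_0=W/|f_1|$. In a fast cell,
$$|W|\asymp1,\qquad\partial_{\xi_2}W=O(\gamma/\ell),\qquad\partial_{\xi_2}|f_1|\ge c.\tag{3.3}$$
In particular $|\nabla S_0|\ge c$ there.

**Case $\varepsilon\le\epsilon^\nu$.** This case includes all slow cells, where $\varepsilon\le C\epsilon^{3\nu}$. Apply Lemma 2.1 with $\zeta$ absent. Let $S(z)=S_0+O(\varepsilon)$ be the root of $\alpha(\varepsilon S,z)=0$. The symbol of level $m$, divided by $\varepsilon$, is comparable to $(2m+1)\hbar-S$. Levels with $(2m+1)\hbar\ge C$ are elliptic. For the others, Lemmas 1.3 and 1.4(iii) give
$$\mathcal N=D_z\int\sum_{(2m+1)\hbar<S}\bar b\big(\varepsilon(2m+1)\hbar,z\big)\,dz+O\big(D_z(\kappa+\mathcal I(\eta))\big).$$
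Two summations by parts turn the inner sum into
$$\frac1{2\hbar}\int_0^{S_+}\bar b(\varepsilon I,z)\,dI+\bar b(\varepsilon S,z)\,\sigma(S/\hbar)+O(\varepsilon\hbar).$$

Canonical transformations preserve volume, and the quantum corrections to the symbols are $O(\varepsilon^2\hbar^2)$. So the first term integrates to $\mathcal V+O(D_z\varepsilon\hbar)$.

In the second term, replacing $\bar b(\varepsilon S,z)=\psi+O(\varepsilon)$ by $\psi$ and $S$ by $S_0$ gives exactly $\mathcal O$. By Lemma 1.4, this replacement costs $O(D_z\mathcal I(\varepsilon))$ in a slow cell and $O(D_z\varepsilon\hbar)$ in a fast cell.

In a slow cell $\eta\lesssim\kappa\asymp\varepsilon$, and we may compute $\mathcal I(\varepsilon)$ with $S_0$ in place of $S$. In the coordinates of the box, the error of a slow cell is therefore at most
$$C\mathfrak h^{-r}\int\frac{|x_1|\,dx}{1+\epsilon^{-2}|x_1|^5|\nabla(W/f_1)|^2},\tag{3.4}$$
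integrated over the slightly enlarged cell. The error of a fast cell is $O(D_z\kappa)$.

**Case $\varepsilon>\epsilon^\nu$.** The cell is fast, and $\hbar\le C\gamma/\ell\le C\epsilon^{\nu/2}$. Dilate $w$ by $\varepsilon^{1/2}$, so that its Planck constant becomes $\hbar$. By (2.1) we may assume that $w$ is bounded, and then
$$a/\varepsilon=|f_1||w|^2-W+O(\varepsilon^{1/2}).$$
Here $\varepsilon$ is small because $\gamma\ge C\gamma_0$. By (3.3), Lemma 1.2 applies with $X=\partial_{\xi_2}$. It gives $\mathcal N-\mathcal V=O(D_z(\kappa+\hbar))$. Also $\mathcal O=O(D_z\hbar)$ by Lemma 1.4(i).

By (3.1), every fast cell thus has error
$$O\big(D_z\kappa\,(1+\varsigma\epsilon^{-\nu})\big).\tag{3.5}$$

### 3.3. Estimates in the inner zone

Here $\varepsilon=1$ and $\hbar\lesssim\kappa=\gamma_0/\ell\le\epsilon^{3\nu/4}$. Cutting the cell dyadically in $x_1$ and using Lemma 1.4(i) gives $\mathcal O=O(D_z\hbar)$. If $W<0$ the cell is elliptic, so assume $W\asymp1$.

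By (2.1) we may assume that $w$ and $\xi_2$ are bounded. Then $a=a^0+O(\kappa)$, where
$$a^0=g_1(\xi_1+g_0\zeta_2)^2+g_2\zeta_2^2-W,\qquad\zeta_2=\xi_2-x_1^2/2,$$
and the coefficients depend only on $x'=(x_2,y)$.

For fixed $z$, the area of $\{a^0\le0\}$ is $eW^{3/4}\Theta(k)$. Here $e=g_1^{-1/2}g_2^{-1/4}$, $k=\xi_2(g_2/W)^{1/2}$, and
$$\Theta(k)=2\sqrt2\int_{-1}^{\min(k,1)}\sqrt{\frac{1-t^2}{k-t}}\,dt.$$
Clearly $\Theta'<0$ for $k>1$. For $|k|<1$, the substitution $t=-1+(k+1)\sin^2\varphi$ gives
$$\Theta'(k)=4\int_0^{\pi/2}\frac{1-(k+1)\sin^2\varphi}{\sqrt{1-\frac12(k+1)\sin^2\varphi}}\,d\varphi .$$
This function has negative derivative, is positive at $k=-1$, and tends to $-\infty$ as $k\to1$. So $\Theta'$ has exactly one zero $k^*\in(-1,1)$, and $\Theta''(k^*)<0$. Split the amplitude among small neighbourhoods in $z$.

**Away from $k^*$.** Consider the flow of $a^0$ in $w$ on the zero level, with $z$ frozen. On a regular oval, the mean of $\partial_{\xi_2}a^0$ equals minus the $\xi_2$-derivative of the enclosed area, divided by the period. It therefore has the sign of $k-k^*$.

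Fixed points on the zero level occur only for $k=\pm1$, at $x_1=0$. There $\partial_{\xi_2}a^0=2g_2\xi_2$ has the same sign. So every invariant probability measure on the level gives $\partial_{\xi_2}a^0$ a mean of this strict sign. By compactness, the same is true of all its time averages over some interval $[0,T]$.

Put
$$G=T^{-1}\int_0^T(T-t)\,(\partial_{\xi_2}a^0)\circ\exp(tH_{a^0})\,dt,$$
cut off away from the level. Then $\partial_{\xi_2}a^0+H_{a^0}G$ is the time average just considered. The sign persists for nearby data, and the normalized data range over a compact set. Lemma 1.2 now gives the error $O(D_z(\kappa+\hbar))=O(D_z\kappa)$.

**Near $k^*$.** The zero level is a single regular closed curve, and only a small annulus around it matters. Action-angle coordinates give a compactly supported Hamiltonian diffeomorphism of the $w$-plane, smooth in $z$, which takes the nearby level curves to circles centred at the origin. Quantize its Hamiltonian. Brackets in $z$ have weight $O(\kappa)$, so we obtain
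$$a=\alpha(|w|^2,z)+O(\kappa),\qquad|\partial_I\alpha|\ge c.$$

A non-invariant term $\kappa^j\beta$ is removed, modulo $O(\kappa^{j+1})$, by conjugating with $\exp(i\kappa^j\operatorname{Op}\chi/\hbar)$. Here $\chi$ solves the homological equation on the circles. Since $\kappa\le h^c$, finitely many steps leave a negligible remainder. The same equation shows that the non-invariant part of the amplitude is a commutator.

We now restrict to Hermite functions and sum as in Section 3.2. The root is
$$S=\pi^{-1}eW^{3/4}\Theta(k)+O(\kappa).$$
We estimate the term containing $\sigma(S/\hbar)$ by Lemma 1.4(i), and obtain
$$|\mathcal N-\mathcal V|\le CD_z(\kappa+\mathcal I(\hbar)).$$
Outside the set $|k-k^*|\le C\kappa$, which has measure $O(\kappa)$, we have
$$|\nabla S|\ge c\big(|k-k^*|+|\nabla_{x'}\log(eW^{3/4})|\big).$$
Integrating in $k$, we find that the error of the inner cell is at most
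$$CD_z\kappa+CD_z\int\frac{\hbar\,dx'}{\hbar^{1/2}+|\nabla_{x'}\log(eW^{3/4})|}.\tag{3.6}$$

### 3.4. Conclusion

Return to the original variables, and put $u_s=W/f_r$.

**Proposition 3.1.** *For each $n$ we have $|\mathcal N_n-\mathcal V_n-\mathcal O_n|\le C\mathfrak h^{-r}(J_0+\dots+J_4)$, where*
$$J_0=\mu^{-3/2},\qquad J_1=\mu^{-2/3+\nu}\operatorname{mes}\{|f_1|\le C\mu^{-2/3+\nu},\ |W|\le C\mu^{-1/2+\nu}\},$$
$$J_2=\int_{|W|\le C\varrho|f_1|R^{-2}}\frac{|f_1|\,dx}{1+\mu^2R^4\varrho^{-3}|f_1|^3|E|^2},\qquad E=f_1\nabla(W/f_1),$$
$$J_3=(1+\mu^\nu/\lambda)\,\mu^{-3/2}\int_\Sigma p,\qquad p=R^{-1/2}+(|W|+\mu^{-2/3})^{-1/4},$$
$$J_4=\sum_{\rm boxes}\int_{\Sigma\cap{\rm box}}\min\Big(\mu^{-3/4}h^{1/2},\ \frac{\mu^{-3/2}p}{\lambda|E'|}\Big),\qquad E'=\nabla_\Sigma u_s+u_s\mathbf m .$$
*Here $\varrho=R+|W|$, and $\mathbf m(x)$ depends on the box but not on $n$.*

*Proof.* Under (2.4),
$$\mathfrak h_*^{-r}dx_*\asymp\mathfrak h^{-r}R^2dx,\qquad \mathfrak h_*^{-r}dx'_*\asymp\mathfrak h^{-r}R^4dx'\ \text{ on }\Sigma,\qquad|\nabla_*f|\ge cR^2|\nabla f|.$$

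In the core, (2.2) and the boundedness of $\sigma$ give $\mathfrak h^{-r}\int R^2dx$. By (2.3) this is $O(\mathfrak h^{-r}J_0)$.

Bottom cells occur only when $\varrho\asymp R$. Then $R^2\ell_0\le C\mu^{-2/3+\nu}$ and $R\ell_0\le C\mu^{-1/2+\nu}$, which gives $J_1$.

Formula (3.4) gives $J_2$.

By (3.1), the sum of $D_z\kappa$ over the dyadic $\gamma\ge\gamma_0$ has density $\mathfrak h_*^{-r}\epsilon_*^{3/2}|W_*|^{-1/4}$ on $\Sigma$. In the original variables this is
$$\mathfrak h^{-r}\mu^{-3/2}R^{-1/2}\varrho|W|^{-1/4}\le C\mathfrak h^{-r}\mu^{-3/2}p,$$
because $|W|\ge c\varrho\ell_0\ge c\mu^{-2/3}$ in fast cubes. With (3.5), this gives $J_3$.

Finally, the second term of (3.6) has two bounds. Dropping the gradient gives the density $\mathfrak h^{-r}\mu^{-3/4}h^{1/2}R^{5/4}W^{1/8}$. Dropping $\hbar^{1/2}$ gives the density of $D_z\kappa$ multiplied by
$$\frac{\mathfrak h_*/\epsilon_*^2}{W_*|\nabla_*\log(eW^{3/4})|}\le\frac{C}{\lambda|E'|},\qquad\mathbf m=\nabla_\Sigma\log(f_re^{4/3}).$$
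This gives $J_4$. ∎

## 4. Calculations

Put
$$\mathcal B=\lambda^{r-1}\mu^{-3/2},\qquad\mathcal T_0=1,\qquad\mathcal T_1=\mu^{-1},\qquad\mathcal T_3=\mu^{-5/4}\lambda^{-1/2}.$$
We must show that $\mathfrak h^r|\mathcal R|\le C(\mathcal B+\mathcal T_q)$, where $q=0,1,3$ corresponds to Theorems 0.1, 0.2, 0.3. Since $\mathcal B^{1/3}\mathcal T_3^{2/3}\ge c\mu^{-4/3}$, an error $O(\mu^{-4/3})$ is always acceptable.

### 4.1. The main part

Let
$$\mathcal V^0(s)=\tfrac12\lambda(2\pi\mathfrak h)^{-r}\int\psi\,W_+\,f_2\cdots f_r\sqrt g\,dx.$$
Since $|F^r|/r!=|f_1|f_2\cdots f_r\sqrt g\,dx$, we have
$$\int\mathcal E^{\rm MW}\psi\,dx=\sum_n\big(\mathcal V^0(s)+\mathcal O_n\big).\tag{4.1}$$
Regard $\mathcal V_n=\mathcal V(s)$ also as a function of a continuous variable $s\in\mathbb R_+^{r-1}$.

**Lemma 4.1.** $\big|\sum_n(\mathcal V(s)-\mathcal V^0(s))\big|\le C\mu^{-1}h^{1-d}$.

*Proof.* The integral $(\lambda/2)^{r-1}\int\mathcal V^0\,ds$ is exactly the Weyl term of $A$. By Lemma 2.1(i) and invariance of volume, $(\lambda/2)^{r-1}\int\mathcal V\,ds$ equals the same term modulo $O(h^{2-d})$. It remains to compare the sum of $\mathcal V-\mathcal V^0$ with its integral.

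Fix $x\in M$ and integrate in $\zeta$ using the Morse lemma. The densities of $\mathcal V$ and $\mathcal V^0$ are $\lambda\mathfrak h^{-r}$ times $W^*_+j^*$ and $W_+j$ respectively, where $W^*-W$ and $j^*-j$ are $O(\epsilon^2)$ together with their $s$-derivatives.

The difference $W_+^*j^*-W_+j$ is $O(\epsilon^2)$. Its $s$-gradient is $O(\epsilon^2)$ outside the strip $|W|\le C\epsilon^2$, and $O(1)$ inside it. The lattice cubes meeting the strip form a fraction $O(\max(\epsilon^2,\lambda^{-1}))$ of all cubes, and the oscillation on each of them is $O(\min(\epsilon^2,\lambda^{-1}))$.

The normalized Riemann sum therefore has error $O(\epsilon^2/\lambda)$. The total is $O(\mathfrak h^{-r}\lambda^{r-1}\epsilon^2)=O(\mu^{-1}h^{1-d})$. ∎

### 4.2. Counting the levels

By (A2) we may use coordinates $(t_1,t',x'')$, where $t'=(t_2,\dots,t_{r-1})$. Write $s=(s',s_r)$, so that
$$u_s=u-s'\cdot t'-s_r.$$
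Put $v=|\nabla_{x''}u|$. Condition (H$_q$) gives $\operatorname{mes}\{x'':v\le\tau\}\le C\tau^q$, uniformly in $(t_1,t')$.

Fix $x$ and omit the $O(1)$ lattice points $s'$ nearest to $\partial_{t'}u$. For the others,
$$\sum|s'-\partial_{t'}u|^{-2}\le C\lambda^{r-1},\qquad\sum|s'-\partial_{t'}u|^{-1}\le C\lambda^{r-2}\log\mu.\tag{4.2}$$
These sums are empty if $r=2$. Let $\vartheta=0$ if $q=3$, and $\vartheta=1$ otherwise.

**Lemma 4.2.** *On each hypersurface $t_1=\mathrm{const}$,*
$$\sum_n\operatorname{mes}\{|W_n|\le\tau\}\le C(\tau\lambda^{r-1}+\vartheta).$$

*Proof.* For $\tau\ge1/\lambda$, count the indices pointwise. Otherwise, Lemma 1.4(iii) bounds the sum over $n_r$ by
$$C\tau\lambda+C\int\frac{\tau}{\tau+v^2+|s'-\partial_{t'}u|^2}.$$
Sum over $s'$ using (4.2). The omitted points contribute $O(1)$ in general, and $O(\tau)$ if $q=3$. ∎

### 4.3. Summation

**The terms $J_0$, $J_1$, $J_3$.** Clearly $\sum J_0\le C\mathcal B$. Lemma 4.2 and (2.3) give
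$$\sum J_1\le C\mu^{-4/3+2\nu}\big(\mu^{-1/2+\nu}\lambda^{r-1}+\vartheta\big),$$
$$\sum J_3\le C(1+\mu^\nu/\lambda)\,\mu^{-3/2}\big(\lambda^{r-1}+\vartheta\mu^{1/6}\big).$$
We have $\lambda^{r-2}\mu^\nu\le\lambda^{r-1}+\mu^{r\nu}$ and $r\nu=1/9$. So both sums are $O(\mathcal B+\mu^{-4/3}+\vartheta\mu^{-1})$.

**The term $J_4$.** Indices with $|E'|\ge1/\lambda$ contribute no more than $J_3$. Call the other indices exceptional at $x$. Each of them contributes at most $\mathcal T_3$ to the integrand. The components of $E'$ are
$$\partial_{t'}u-s'+u_s\mathbf m',\qquad\nabla_{x''}u+u_s\mathbf m''.$$
The first component confines the exceptional $s$ to a $C/\lambda$-neighbourhood of a line. So there are $O(\lambda)$ of them, and
$$\lambda\mathcal T_3\le\lambda\mu^{-3/2}+\mu^{-1}.$$
This suffices for $q=0,1$.

For $q=3$ we need a better count. If $v\ge2/\lambda$ and $s$ is exceptional, then $|u_s||\mathbf m''|\ge v/2$ and $|u_s|(1+|\mathbf m'|)\le C$. For any other exceptional index, the value of $u_s$ differs from this one by at most $2/(\lambda|\mathbf m''|)$. The relevant segment of the line therefore has length $O(1/(\lambda v))$. So there are $O(1/v)$ exceptional indices, and this also holds when $v<2/\lambda$. Since $1/v$ is integrable, their contribution is $O(\mathcal T_3)$.

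**The term $J_2$.** Where $\varrho\ge C_1R$ with $C_1$ large, we have $|f_1|\asymp R^2$ and $|E|\ge c|W|/|f_1|$. The integrand is then $O(\mu^{-2}R^{-4})$. By (2.3), the sum is $O(\lambda^{r-1}\mu^{-2}\log\mu)$.

Elsewhere $\varrho\asymp R$. On the dyadic layer $|t_1|\asymp\gamma$, the integrand is at most
$$\frac{C\gamma\rho^2}{\rho^2+|E|^2},\qquad\rho^2=\mu^{-2}\gamma^{-3}R^{-1}.$$
Moreover,
$$|E|\asymp v+|s'-\partial_{t'}u|+|u_s/t_1-\partial_{t_1}u|.$$

*Layers with $\gamma\le\mu^{-1/2}$.* Since $R\ge\mu^{-1/4}$, the integrand is at most $C\gamma(1+|W|/\tau)^{-2}$, where $\tau=\gamma+\mu^{-7/8}\gamma^{-1/2}$. By Lemma 4.2, the layer contributes $O(\gamma^2(\tau\lambda^{r-1}+\vartheta))$. The sum over these layers is $O(\mathcal B+\vartheta\mu^{-1})$.

*Layers with $\gamma\ge\mu^{-1/2}$.* As $n_r$ varies, $u_s/t_1$ runs through a progression with step $\asymp(\lambda\gamma)^{-1}$. Sum over $n_r$, and then over $s'$ using (4.2). The layer contributes at most a constant times the supremum, over its hypersurfaces $t_1=\text{const}$, of
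$$\gamma^2\int\Big(\frac{\rho^2}{\rho^2+v^2}+\frac{\lambda\gamma\rho^2}{\rho+v}+\lambda^{r-1}\rho^2(1+\gamma\log\mu)\Big).\tag{4.3}$$
We use $R\ge c\gamma^{1/2}$, which gives $c\mu^{-1}\le\rho\le C\mu^{-1}\gamma^{-7/4}$.

- The third term of (4.3) is $O(\lambda^{r-1}\mu^{-2}(\gamma^{-1}+\log\mu))$, since $R^{-1}$ is integrable by (2.3). Its sum over the layers is $O(\mathcal B)$.
- For $q\ge1$, the second term is $O(\lambda\mu^{-2}\gamma^{-1/2}\log\mu)$, with sum $O(\mathcal B)$. For $q=0$ it is $O(\lambda\mu^{-1}\gamma^{5/4})$. If $r\ge3$, then $\lambda\mu^{-1}\le\lambda^2\mu^{-3/2}+1\le C\mathcal B+1$. This is the only place where Theorem 0.1 needs $d\ge6$. For $d=4$ it produces the term $h^{-3}$ in Remark 0.5(iii).
- The first term is $O(\gamma^2)$ for $q=0$, and $O(\mu^{-1}\gamma^{1/4})$ for $q=1$. For $q=3$ it is at most
$$\gamma^2\int(\rho/v)^{3/2}=\mu^{-3/2}\gamma^{-1/4}\int R^{-3/4}v^{-3/2}.$$
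The last integral is bounded by Hölder's inequality, since $R^{-3/4}\in L^{p}$ for $p<8/3$ and $v^{-3/2}\in L^{p}$ for $p<2$. The sum over the layers is $O(\mu^{-11/8})$.

Together with Proposition 3.1, (4.1) and Lemma 4.1, this proves Theorems 0.1–0.3 for $\mu\ge h^{-\delta}$.

## 5. Weak magnetic field

We show that $\mathcal R=O(\mu^{-1/2}h^{1-d})$ for every $V$ and every $d\ge4$, provided $\mu\le h^{-\delta}$ and $\delta=\delta(d)$ is small. This choice of $\delta$ also fixes $N_0(d)$ in (A1).

For bounded $\mu$, the required Weyl formula is given by Lemma 1.3, so let $\mu$ be large. The constants $C$ in the exponents of $\mu$ below do not depend on $\delta$.

### 5.1. A Tauberian estimate

Let $a$ be the symbol of $2\mu^{-2}A$. Call a function *tame* if its derivatives of order $k$ are $O(\mu^{C(k+1)})$.

**Lemma 5.1.** *Let $K,\varphi_1,\dots,\varphi_J$ be real and tame near a compact component $\Omega$ of $\{|\varphi_j|\le1,\ |a|\le\mu^{-C}\}$. Suppose that on $\Omega$*
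$$|\{a,\varphi_j\}|\le1/T,\qquad\{a,K\}\ge\mu^{-C},$$
*where $\mu^{-C}\le T\le\mu^C$. Let $b$ be bounded, tame, and supported in $\Omega\cap\{|\varphi_j|\le\frac12,\ |a|\le\mu^{-C}/2\}$. Then*
$$|\mathcal N(b)-\mathcal V(b)|\le CD\mathfrak hT^{-1}\int_\Omega\delta(a)+O(\mu^Ch^{2-d}).$$

*Proof.* Repeat the proofs of Lemmas 1.1 and 1.2 with $\eta=C\mathfrak h/T$ and $X=\{\cdot,K\}$. For $\Phi$, quantize a function of the $\varphi_j$ multiplied by a cutoff in $a$. Then $\|[H,\Phi]\|\le C\mathfrak h/T$. All expansions are in powers of $\mathfrak h\mu^C\le h^{1/2}$, and the deformation is used with $s_0=\mu^{-C}$. The leading term of the Tauberian error is $CD\eta\int_\Omega\delta(a)$. ∎

We shall use $O(\mu^C)$ pieces, so the last error in the lemma is harmless. The main term is invariant under canonical changes and dilations. The transformations of Sections 2 and 3 are now used only as changes of variables and are not quantized. The set $|a|\ge\mu^{-C}/4$ is elliptic.

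### 5.2. The partition

First remove the set $|\zeta|\le C\epsilon^2$, in the coordinates of Section 2.2. On its energy shell $\{a,\zeta\}=O(\epsilon^2)$.

Where $|w|\ge C\epsilon^2$, use balls of radius $c|w|$ in $w$. Take for the $\varphi_j$ the rescaled $w$, the functions $\zeta/\epsilon^2$, and the coordinates on $M$. Take $K$ linear in $w$ and $T\asymp1$. Where $|w|\le C\epsilon^2$, use Lemma 1.3 on boxes of side $\epsilon^2$. The total error is $O(D\mathfrak h\epsilon^d)=O(\mu^{-1}h^{1-d})$.

On the rest, the $\zeta$-gradient of $a$ is at least $c\epsilon^2$. Cut the action variables $s=I/\epsilon^2$ into cubes of side $\mu^{-N_1}$, with $N_1$ large. On each cube use the boxes and cells belonging to its centre, and include the rescaled actions among the $\varphi_j$.

Carry out the normal forms to an order much larger than $N_1$. The brackets of the actions with $a$ are then an arbitrarily high power of $\mu^{-1}$. Freezing $s$ changes all other brackets by $O(\mu^{C-N_1})$. We may therefore argue with the reduced symbols, and the sum over the levels is replaced by $\lambda^{r-1}\int ds$.

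*Fast cells, and inner cells away from $k^*$.* Take $\varphi=z$, and let $K$ generate the derivation $X$ of Section 3.2 or 3.3. The error is $O(D_z\kappa)$.

*Slow cells, and inner cells near $k^*$.* In the normal form, $\nabla_z\alpha=-\partial_I\alpha\,\nabla S$ on the energy shell. Where $|\nabla S|\ge C\kappa$, use balls of radius $c|\nabla S|$ in $z$ and a linear $K$. The speed and the radius shrink in the same proportion, so the total error is again $O(D_z\kappa)$.

*The sets $|\nabla S|\le C\kappa$.* Use balls of radius $c|\nabla a|$ in all the variables of the cell, intersected with boxes of side $\kappa$ in $z$. Take $K$ linear and $T\asymp1$ in the units of the cell. The error is $O(D_z)$ times the measure of the set in $z$.

In an inner cell this measure is $O(\kappa)$, because $|k-k^*|\le C\kappa$. In a slow cell it is $O(\kappa)$ on average over $s_r$, because for fixed $x$ and $s'$ the condition confines $S_0$ to an interval of length $O(\kappa)$.

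*Core boxes and bottom cells.* Balls of radius $c|\nabla a|$ with $T\asymp1$ reproduce the bound (2.2).

As in Proposition 3.1, the total error is at most
$$C\mathfrak h^{-r}\lambda^{r-1}\int\Big(J_0+J_1+\mu^{-3/2}\int_\Sigma p+\int_{\rm slow}\frac{\varrho\,dx}{\mu^2f_1^2}\Big)ds.$$
After integration in $s_r$, the first three terms are $O(\mu^{-3/2})$.

In the last term, the part with $\varrho\asymp R$ has $|W|\le C|f_1|/R$ and $|f_1|\ge\mu^{-C}$. It gives $\mu^{-2}\int|f_1|^{-1}dx$. The remaining part gives $\mu^{-2}\int R^{-4}dx$. Both are $O(\mu^{-2}\log\mu)$. Hence the ordinary Weyl formula holds with remainder $O(\mu^{-1/2}h^{1-d})$.

### 5.3. Comparison of the Weyl expressions

We use (4.1). The function $W_+$ is piecewise linear in $s$. So $\sum_n\mathcal V^0$ differs from the Weyl term by $O(\lambda^{-2}h^{-d})$.

For $\mathcal O_n$, cover the layer $|t_1|\asymp\gamma$ by balls of radius $c\gamma$. Apply Lemma 1.4(i) with $S=\gamma u_s/|t_1|$ and $\varepsilon=\gamma/\lambda$. The gradient in the rescaled ball is at least $c|u_s-t_1\partial_{t_1}u|$. Summation over $n_r$ therefore gives a factor $O(\lambda^{1/2})$, and
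$$\sum_n|\mathcal O_n|\le C\mathfrak h^{-r}\lambda^{r-3/2}.$$
For small $\delta$, both errors are $O(\mu^{-1/2}h^{1-d})$. This completes the proofs of Theorems 0.1–0.3. ∎

## Appendix A. About the second terms in the remainder estimates

We prove Theorem 0.4. Take the Euclidean metric, $x_0=0$, and the field $\sum_jf_j\,dx_{2j-1}\wedge dx_{2j}$ with
$$f_1=x_1,\qquad f_j=c_j+x_{2j-1}\quad(1<j<r),\qquad f_r=1.$$
Choose $c_j>0$ so that $1,c_2,\dots,c_{r-1}$ are rationally independent. Then (A1)–(A3) hold. Let
$$V=\mu h\sum_jf_j+\tau-v_0(x_{d-1}),\qquad v_0\ge0,\quad 0<\tau\le1,$$
and take the Friedrichs realization. Choose $\psi\ge0$ with $\psi(0)>0$.

For $j<r$ we have $P_{2j-1}^2+P_{2j}^2\ge\mu hf_j$. A Fourier transform in $x_d$ therefore gives $2A\ge\Delta-\tau$, where
$$\Delta=\inf_{\xi}\ \inf\operatorname{spec}\big(h^2D^2+(\xi-\mu x)^2+v_0(x)\big)-\mu h .$$
If $\tau<\Delta$, then $e(x,x,0)=0$. On the other hand, the term $n=0$ of $\mathcal E^{\rm MW}$ on $\{x_1>0\}$ gives
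$$|\mathcal R|\ge c\mu^rh^{-r}\operatorname{mes}\{|x_{d-1}|\le c:\ v_0(x_{d-1})<\tau\}.$$

**First example.** Let $v_0=0$ on $[-1,1]$ and $v_0=1$ outside $[-2,2]$. The lowest eigenvalue is continuous in $\xi$, exceeds $\mu h$, and tends to $\mu h+1$ at infinity. Hence $\Delta>0$. Taking $\tau=\Delta/2$ gives $|\mathcal R|\ge c\mu^rh^{-r}$. For $d=4$ this confirms that the term $\mu^2h^{-2}$ is needed, as expected in [I1, Appendix A.3].

**Second example.** Let $v_0(x)=x^2$, so that (H$_1$) holds. Then
$$\Delta=h\big(\sqrt{\mu^2+1}-\mu\big)\ge\frac h{3\mu}.$$
Taking $\tau=h/(4\mu)$ gives $|\mathcal R|\ge c\mu^{r-1/2}h^{1/2-r}$. For $\mu h=1$ this equals $c\mu^{r-1}h^{-r}$, and $V\ge\frac12$ near the origin. ∎
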